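# A short proof of the existence and uniqueness of irregular Virasoro vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagoya recently proved that the formal irregular vectors of the Virasoro algebra exist and are unique in arbitrary integer and half-integer rank. We give a short proof that treats both cases at once and quotes only the Poincaré–Birkhoff–Witt (PBW) theorem. The eigenvalues of the higher modes define a character, and this character is the list of coordinates of a vector that spans the joint eigenspace. The remaining operator preserves that eigenspace, so its equation is a scalar first-order differential equation. We also derive the full lower Virasoro equations.

## 1. Introduction

An irregular vector of rank $r$ or $r-\frac12$ is a joint eigenvector of the Virasoro modes $L_n$, $n\ge r$, on which $L_0,\dots,L_{r-1}$ act as differential operators in the parameters. Gaiotto and Teschner [GT] proposed to construct it as a formal series in descendants of a vector of rank $r-1$. The ansatz was extended to all integer ranks in [NU], and half-integer ranks were introduced in [PP, HNNT].

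**Known results.** In rank $5/2$, Iorgov, Iwaki, Lisovyy and Zhuravlov [IILZ] proved that the eigenvalue equations have a solution, unique up to a scalar series. They used one further operator to fix that series.

The general theorem is due to Nagoya [N26, Theorems 3.1 and 4.4], whose proof is the only one I know in arbitrary rank. It uses:

- a Gram determinant formula imported from [N15];
- three lemmas on the coefficients of a canonical operator $L_*$;
- a coupled recursion for the descendants, their constant terms and the exponential prefactor;
- a second induction, with a separate computation in each of the two cases, to verify the $L_*$-equation.

**What is new.** The contribution is the proof in Section 3. The joint eigenvector is defined by the single formula $\{xw\}=\chi(x)$, where $\chi$ is the character given by the eigenvalues. The overdetermined eigenvalue equations then hold because $\chi$ is multiplicative. One commutator shows that the irregular vector is
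$$W=\exp\Big(\int \{L_*w\}\,\frac{dt}{t^r}\Big)\,w .$$
This removes the coupled recursion, the verifying induction and the three lemmas on $L_*$. The determinant formula is replaced by Lemma 2, which is proved here in full.

Section 4 is not needed for the main theorem. It recovers the lower equations [N26, Theorems 3.5 and 4.6], with a formula for the half-integer scalar terms and a slightly sharper form of the gauge factor.

**Credit for ideas.** Solving the eigenvalue equations first and the prefactor second is the order followed in [IILZ] in rank $5/2$. The triangularity behind Lemma 2 is from [N15]. Pairing a Whittaker module with the enveloping algebra of the positive subalgebra is a classical idea [K, S]. That the eigenspace has rank one appears in [N26, Lemma 3.4], where it is deduced after the existence theorem and applied to the lower equations. Section 4 follows that application.

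## 2. The theorem

Fix $r\ge2$ and put $s=r-1$. Let
$$K=\mathbb C(Q,c_0,c_0'),\qquad A=K[c_1,\dots,c_s,c_s^{-1}].$$
All vector fields are $K$-linear. The Virasoro relations are
$$[L_m,L_n]=(m-n)L_{m+n}+\tfrac{1+6Q^2}{12}(m^3-m)\delta_{m+n,0}.$$

For $m\ge1$ and $n\ge0$, with the convention $c_k=0$ for $k>m$, put
$$\Lambda^{(m)}_n=(n+1)Qc_n-\sum_{\substack{p+q=n\\ p,q\ge0}}c_pc_q,\qquad D^{(m)}_n=\sum_{k=1}^m k\,c_{k+n}\frac{\partial}{\partial c_k}.$$
These satisfy the standard identity
$$D^{(m)}_i\Lambda^{(m)}_j-D^{(m)}_j\Lambda^{(m)}_i=(j-i)\Lambda^{(m)}_{i+j}\qquad(i,j\ge0).\tag{1}$$
Indeed, $D_i^{(m)}c_k=kc_{k+i}$ for all $k\ge0$, so the left side equals
$$(j-i)(i+j+1)Qc_{i+j}-\sum_{p+q=i+j}2(p-i)c_pc_q .$$
Here the summands with $p>i$ come from the first term of (1), and those with $p<i$ from the second. Symmetrizing in $p,q$ replaces $2(p-i)$ by $j-i$.

**The module.** Let $\lambda_n$ be $\Lambda_n^{(s)}$ with $c_0$ replaced by $c_0'$. Then $\lambda_{2s}=-c_s^2$ is a unit of $A$, and $\lambda_n=0$ for $n>2s$. Let $M$ be the irregular Verma module of rank $s$ over $A$, induced from
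$$L_nv=\lambda_nv\qquad(n\ge s).$$
Its elements are the *descendants* of $v$.

**The two cases.**

- *Rank $r$.* Put $t=c_r$, $\Lambda_n=\Lambda_n^{(r)}$ and $V_i=D_i^{(r)}$. As coordinates we use $z_k=c_k$, $1\le k\le r$.

- *Rank $r-\frac12$.* Put $c_0'=c_0$, so that $K=\mathbb C(Q,c_0)$. Let $t$ be a new variable, and put $\Lambda_n=\lambda_n+t\,\delta_{n,2r-1}$ for $n\ge r$. As coordinates we use $z_k=\Lambda_{s+k}$, $1\le k\le r$, so $z_r=t$. The matrix $\partial z_k/\partial c_l=-2c_{s+k-l}$ $(k,l\le s)$ is triangular with invertible diagonal entries $-2c_s$. Hence a vector field on $A[t]$ can be prescribed freely on the $z_k$, and (3) below defines vector fields $V_i$. They are those of [N26, Theorem 4.1].

In both cases $V_i=0$ for $i\ge r$, and
$$\Lambda_n\equiv\lambda_n \pmod t\quad(n\ge r),\qquad \Lambda_n=0\quad(n>2r),\tag{2}$$
$$V_i\Lambda_n=(n-i)\Lambda_{n+i}\qquad(i\ge0,\ n\ge r).\tag{3}$$
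In integer rank, (3) is a special case of (1).

The entries of the matrix $(V_iz_k)_{0\le i\le s,\,1\le k\le r}$ vanish for $i+k>r$. For $i+k=r$ they equal $kt$ in the first case and $(2r-1-2i)t$ in the second. So the determinant is a nonzero integer times $t^r$. Thus $V_0,\dots,V_s$ form a frame once $t$ is inverted, and by Cramer's rule there are unique $b_i$ with
$$t^r\partial_t=\sum_{i=0}^s b_iV_i,\qquad b_i\in A[t].\tag{4}$$
Nagoya's canonical operator is
$$L_*=\sum_{i=0}^s b_i(L_i-\Lambda_i)\quad\text{in rank } r,\qquad L_*=\sum_{i=0}^s b_iL_i\quad\text{in rank } r-\tfrac12 .$$

**Theorem 1** ([N26, Theorems 3.1 and 4.4]). *In both cases there is a unique formal series*
$$W=t^\nu\exp\Big(\sum_{j=1}^{r-1}\frac{g_j}{t^j}\Big)\sum_{k\ge0}t^kv_k,\qquad \nu,g_j\in A,\quad v_k\in M,\quad v_0=v,\tag{5}$$
*such that*
$$L_nW=\Lambda_nW\quad(n\ge r),\qquad L_*W=t^r\partial_tW .$$
*It suffices to impose the eigenvalue equations for $n\le 2r$ in rank $r$, and for $n\le 2r-1$ in rank $r-\frac12$.*

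The prefactor in (5) is a formal symbol. It commutes with the $L_n$ and is differentiated by the usual rules.

## 3. Proof of Theorem 1

### Step 1. Coordinates on $M$

Put
$$X_k=L_{s+k}-\lambda_{s+k}\quad(k\ge0),\qquad X_k=L_{s+k}\quad(k<0).$$
For a partition $\mu=(\mu_1,\dots,\mu_\ell)$, possibly empty, write $X_{\pm\mu}=X_{\pm\mu_1}\cdots X_{\pm\mu_\ell}$. Let $U$ be the enveloping algebra over $A$ of the Lie algebra spanned by the $L_n$, $n\ge r$.

By PBW, the $X_\mu$ form a basis of $U$ and the $X_{-\mu}v$ form a basis of $M$. Let $\{u\}$ denote the coefficient of $v$ in $u\in M$.

**Lemma 2.** *The map $u\mapsto(\{X_\mu u\})_\mu$ is an isomorphism from $M$ onto $\bigoplus_\mu A$.*

*Proof.* For $k\ge0$ and $j\ge1$, the Virasoro relations give
$$[X_k,X_{-j}]=(k+j)X_{k-j+s}+\gamma_{kj},\qquad\gamma_{kj}\in A,$$
where $\gamma_{kj}=0$ for $j<k$ and $\gamma_{kk}=2k\lambda_{2s}$.

Call $u=X_{-j_1}\cdots X_{-j_\ell}v$, with the $j_i\ge1$ in any order, a *word* of degree $\sum j_i$. Let $F_d$ be the span of the words of degree at most $d$, so $F_d=0$ for $d<0$. We claim that for every word $u$ of degree $d$ and every $k\ge0$,
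$$X_ku\equiv 2k\lambda_{2s}\sum_{i:\,j_i=k}\big(u\text{ with its $i$-th letter deleted}\big)\pmod{F_{d-k-1}}.\tag{6}$$

For $u=v$ both sides vanish. Let $u=X_{-j}u'$, and assume the claim for $u'$. Then $X_mu'\in F_{d-j-m}$ for all $m\in\mathbb Z$, the case $m<0$ being trivial. Now
$$X_ku=X_{-j}X_ku'+(k+j)X_{k-j+s}u'+\gamma_{kj}u' .$$
Modulo $F_{d-k-1}$, the first term gives the deletions inside $u'$. The second lies in $F_{d-k-s}\subset F_{d-k-1}$. The third is zero if $j<k$, lies in $F_{d-k-1}$ if $j>k$, and gives the deletion of the first letter if $j=k$. This proves (6), and with it $X_kF_d\subset F_{d-k}$.

Let $|\mu|\ge|\rho|$, and apply (6) repeatedly to $X_\mu X_{-\rho}v$. The error lies in $F_{|\rho|-|\mu|-1}=0$. So the result is zero unless $\mu=\rho$, and in that case it is $v$ multiplied by a positive integer and a power of $\lambda_{2s}$.

Hence, for each $d$, our map sends the span of the $X_{-\rho}v$ with $|\rho|\le d$ to $\bigoplus_{|\mu|\le d}A$ by a triangular matrix with invertible diagonal entries. It is therefore bijective. ∎

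### Step 2. The joint eigenspace

Extend $\{\cdot\}$ coefficientwise to $M[[t]]$.

**Proposition 3.** *There is $w\in v+tM[[t]]$ with $\{w\}=1$ such that*
$$\big\{u\in M[[t]] : L_nu=\Lambda_nu\ \text{ for all }n\ge r\big\}=A[[t]]\,w .$$

*Proof.* For distinct $m,n\ge r$ we have $m+n>2r$, so $\Lambda_{m+n}=0$. Therefore $L_n\mapsto\Lambda_n$ extends to an $A$-algebra homomorphism $\chi:U\to A[[t]]$.

By (2), $\chi(X_k)$ is divisible by $t$ for all $k\ge1$, and it is zero for $k>r+1$. So modulo any power of $t$, only finitely many $\chi(X_\mu)$ are nonzero. Lemma 2, applied to the coefficient of each power of $t$, gives a unique $w\in M[[t]]$ with $\{X_\mu w\}=\chi(X_\mu)$ for all $\mu$. Equivalently,
$$\{xw\}=\chi(x)\qquad\text{for all }x\in U.\tag{7}$$
Taking $x=1$ gives $\{w\}=1$. Since $v$ satisfies (7) modulo $t$, we have $w\equiv v \pmod t$.

For $n\ge r$ and $x\in U$,
$$\{x(L_n-\Lambda_n)w\}=\chi(xL_n)-\Lambda_n\chi(x)=0 .$$
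So $L_nw=\Lambda_nw$ by Lemma 2. Conversely, any joint eigenvector $u$ satisfies $\{xu\}=\chi(x)\{u\}$ for all $x\in U$. So $u=\{u\}w$, again by Lemma 2. ∎

### Step 3. A scalar differential equation

The operator $\nabla=L_*-t^r\partial_t$ acts on $M[[t]]$. For $n\ge r$, (3) and (4) give
$$[L_n-\Lambda_n,\nabla]=\sum_{i=0}^s(n-i)b_iL_{n+i}-t^r\partial_t(\Lambda_n)=\sum_{i=0}^s(n-i)b_i\,(L_{n+i}-\Lambda_{n+i}).\tag{8}$$
The right side kills $w$, so $\nabla w$ lies in the joint eigenspace. By Proposition 3,
$$\nabla w=aw,\qquad a=\{L_*w\}=\sum_{k\ge0}a_kt^k\in A[[t]] .$$

Also by Proposition 3, a series (5) satisfies the eigenvalue equations if and only if
$$W=Ew,\qquad E=t^\nu\exp\Big(\sum_{j=1}^{s}\frac{g_j}{t^j}\Big)\,\varphi,\qquad\varphi\in1+tA[[t]].$$
Then $\nabla W=(aE-t^r\partial_tE)w$, so the remaining equation is $\partial_t\log E=a/t^r$. It has exactly one solution of this form:
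$$g_j=-\frac{a_{s-j}}{j},\qquad \nu=a_s,\qquad \varphi=\exp\Big(\sum_{k\ge1}\frac{a_{s+k}}{k}\,t^k\Big).$$
This proves existence and uniqueness.

**The finite list of equations.** It remains to prove the last sentence of the theorem. If the eigenvalue equations hold for $L_r$ and for some $L_m$ with $m>r$, their commutator gives $L_{m+r}W=0$. So the equations for $r\le n\le2r$ imply all the others.

In half-integer rank we must also deduce $L_{2r}W=0$. Apply (8) with $n=2r-1$ to $W$. The term $i=0$ vanishes by hypothesis, and the terms $i\ge2$ vanish by the commutator argument just given. This leaves $b_1L_{2r}W=0$. Applying (4) to $\Lambda_{2r-1}$ and $\Lambda_{2r-2}$ gives
$$t^r=(2r-1)\,t\,b_0,\qquad 0=(2r-2)\lambda_{2s}b_0+(2r-3)\,t\,b_1 .$$
So $b_1$ is a unit times a power of $t$, and $L_{2r}W=0$. ∎

### Remarks

1. The proof uses only (2), the identity (8), and the invertibility of $\lambda_{2s}$ in a commutative $\mathbb Q$-algebra. So all coefficients of $W$ lie in $\mathbb Q[Q,c_0,c_0',c_1,\dots,c_s,c_s^{-1}]$. Existence and uniqueness also hold for all complex values of the parameters with $c_s\ne0$.

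2. Since $\Lambda_{2r}$ is $-t^2$ or $0$, each $\chi(X_j)$ is divisible by $t^{\lceil j/r\rceil}$. The last paragraph of the proof of Lemma 2 then shows that $v_k$ is a combination of the $X_{-\rho}v$ with $|\rho|\le rk$. This is the degree bound of [N26].

3. For example, in rank $2$ one has $L_*=\frac t2(L_0-\Lambda_0)-\frac{c_1}2(L_1-\Lambda_1)$, and (7) gives
$$w=v+t\Big(\frac{1}{2c_1}L_{-1}+\frac{2c_0-3c_0'}{2c_1^2}L_0\Big)v+O(t^2).$$
Hence $g_1=(c_0-c_0')c_1^2$ and $\nu=\frac12(c_0-c_0')(c_0+3c_0'-3Q)$.

## 4. The lower Virasoro equations

Write $D_i=D_i^{(s)}$. We have
$$[D_i,D_j]=(j-i)D_{i+j},\qquad [V_i,V_j]=(j-i)V_{i+j}.\tag{9}$$
For the fields $D_i^{(m)}$, both sides send $c_k$ to $(j-i)k\,c_{k+i+j}$. For the half-integer fields, both sides send $\Lambda_n$ to $(j-i)(n-i-j)\Lambda_{n+i+j}$.

The lower equations involve derivatives of $v$ in $c_1,\dots,c_s$. As in [GT, N26], these are prescribed by the equations of rank $s$, namely $D_iv=(L_i-\lambda_i)v$. We first check that this prescription is consistent.

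**Lemma 4.** *The derivations $\partial/\partial c_1,\dots,\partial/\partial c_s$ extend uniquely to operators on $M$ that obey the Leibniz rule, commute with all $L_n$, and satisfy $D_iv=(L_i-\lambda_i)v$ for $i\ge0$. These operators commute with each other.*

*Proof.* Let $x$ lie in the Virasoro enveloping algebra over $A$, and let $D_i(x)$ be its coefficientwise derivative. The action of $D_i$ on $M$ is forced to be
$$\delta_i(xv)=D_i(x)v+x(L_i-\lambda_i)v .$$
This is well defined. Indeed, for $x=x'(L_n-\lambda_n)$ with $n\ge s$, the right side is $x'\big((n-i)\lambda_{n+i}-D_i\lambda_n\big)v$, which vanishes by (1).

The operator $\delta_i$ obeys the Leibniz rule, commutes with the $L_n$, and vanishes for $i\ge s$. By (9), $[\delta_i,\delta_j]-(j-i)\delta_{i+j}$ is an $A$-linear endomorphism of the Virasoro module $M$. It is zero because, by (1),
$$[\delta_i,\delta_j]v=\big([L_j,L_i]-D_i\lambda_j+D_j\lambda_i\big)v=(j-i)\delta_{i+j}v .$$
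Finally, $D_0,\dots,D_{s-1}$ form a frame over $A$, since their matrix is anti-triangular with invertible anti-diagonal entries $kc_s$. So $D_i\mapsto\delta_i$ defines a flat connection on $M$, which is the assertion. ∎

The $V_i$ now act on $M[[t]]$, commute with the $L_n$, and satisfy (9).

Call scalars $\sigma_0,\dots,\sigma_s\in A((t))$ *admissible* if, with $\sigma_n=\Lambda_n$ for $n\ge r$,
$$V_i\sigma_j-V_j\sigma_i=(j-i)\sigma_{i+j}\quad(i,j\ge0),\qquad L_*=\sum_{i=0}^sb_i(L_i-\sigma_i).\tag{10}$$
In integer rank, $\sigma_i=\Lambda_i$ is admissible by (1). In half-integer rank, (10) defines the "scalar completion in the $L_*$-gauge" of [N26, Lemma 4.5].

**Theorem 5.** *Admissible scalars exist in both cases. For every admissible choice there are $\kappa\in K$ and $g_0\in A$ such that $f=c_s^{\kappa}e^{g_0}$ satisfies*
$$L_n(fW)=(\sigma_n+V_n)(fW)\qquad\text{for all }n\ge0 .$$
*A nonzero scalar factor with this property is unique up to a factor independent of $c_1,\dots,c_s,t$. Moreover, $\nu\in K$.*

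*Proof.* We use differential forms in $c_1,\dots,c_s,t$ with coefficients in $A((t))$. Identify a family $\sigma_0,\dots,\sigma_s$ with the $1$-form $\sigma$ given by $\sigma(V_i)=\sigma_i$.

If $i\ge r$ or $j\ge r$, the first condition in (10) is just (3). By (9), the remaining cases say that $d\sigma=\Omega$, where for $0\le i,j\le s$
$$\Omega(V_i,V_j)=\begin{cases}(j-i)\Lambda_{i+j},& i+j\ge r,\\ 0,& i+j<r.\end{cases}$$

*The lower modes preserve the eigenspace.* Put $T_i=L_i-V_i$. By (3),
$$[L_n-\Lambda_n,T_i]=(n-i)(L_{n+i}-\Lambda_{n+i})\qquad(n\ge r).$$
So Proposition 3 gives $T_iw=\tau_iw$ with $\tau_i\in A[[t]]$, where $\tau_n=\Lambda_n$ for $n\ge r$. Applying $[T_i,T_j]=(i-j)T_{i+j}$ to $w$ gives $V_i\tau_j-V_j\tau_i=(j-i)\tau_{i+j}$. Thus $d\tau=\Omega$, and in particular $\Omega$ is closed.

*Existence of $\sigma$ in half-integer rank.* In the coordinates $z_k$, the form $\Omega$ has coefficients in $\mathbb Q[z_1,\dots,z_s,t^{\pm1}]$. It is closed and $\iota_{V_0}\Omega=0$, so it is invariant under the Euler field $V_0$. That is, it has weight $0$ when $z_k$ and $dz_k$ have weight $s+k$.

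Every monomial of a $2$-form contains some $dz_k$ with $k\le s$. Hence every monomial of $\Omega$ has negative total degree in $t$ and $dt$. Write $\Omega=\sum_{m<0}\Omega_m$ according to this degree. Each $\Omega_m$ is closed, so by Cartan's formula
$$\sigma=\sum_{m<0}\frac1m\,\iota_{t\partial_t}\Omega_m$$
satisfies $d\sigma=\Omega$. Also $\sum b_i\sigma_i=\sigma(t^r\partial_t)=0$. So $\sigma$ is admissible.

*The factor $f$.* Let $\sigma$ be admissible, in either case. Then $\omega=\tau-\sigma$ is closed. With $y=(c_1,\dots,c_s,t)$, expand
$$\omega=\sum_\alpha y^\alpha\sum_k\omega_{\alpha,k}\frac{dy_k}{y_k},\qquad\omega_{\alpha,k}\in K .$$
Closedness says $\alpha_j\omega_{\alpha,k}=\alpha_k\omega_{\alpha,j}$, so each term with $\alpha\ne0$ is a constant multiple of $d(y^\alpha)$. Only $c_s$ and $t$ are inverted in $A((t))$. Therefore
$$\omega=dh+\kappa\frac{dc_s}{c_s}+\nu'\frac{dt}{t},\qquad h\in A((t)),\quad\kappa,\nu'\in K .$$

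By (4) and (10), $\nabla=\sum b_i(T_i-\sigma_i)$. Applying this to $w$ gives $\omega(\partial_t)=a/t^r=\partial_t\log E$. Hence $\nu=\nu'\in K$ and $\omega=d\log(fE)$, where $f=c_s^\kappa e^{g_0}$ and $g_0$ is the coefficient of $t^0$ in $h$. For $0\le i\le s$ we obtain
$$(L_i-V_i-\sigma_i)(fEw)=fE\,\big(\tau_i-\sigma_i-\omega(V_i)\big)\,w=0 .$$
The equations for $n\ge r$ hold by Theorem 1. Finally, the ratio of two such factors is killed by the frame $V_0,\dots,V_s$, which gives uniqueness. ∎

Corollaries 3.6 and 4.7 of [N26] give $f$ in the form $c_1^{\nu_1}\cdots c_s^{\nu_s}e^{g_0}$, with $g_0$ Laurent in all the $c_k$. For admissible scalars in $A((t))$, Theorem 5 shows that $\nu_1=\dots=\nu_{s-1}=0$ and that $g_0$ has poles only along $c_s=0$. If the $\sigma_i$ are allowed poles in every $c_k$, the same proof with all $c_k$ inverted gives the form stated in [N26].
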